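\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The transverse heteroclinic of the 6-dimensional system for
orthogonal domain walls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal domain walls in B\'enard-Rayleigh convection are described at
leading order by the system
\[
A''''=A(1-A^2-gB^2),\qquad B''=\eps^2B(-1+gA^2+B^2).
\]
A theorem of Iooss \cite{Io} gives, for small $\eps$, a unique transverse
connection from $(1,0)$ to $(0,1)$, analytic in the parameters, for all but
finitely many $g\in[10/9,2]$. We give a short self-contained proof, which
works for every $g>1$ and leaves no exceptional value. The connection is
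found by minimization. The loss of normal hyperbolicity is handled by one
weighted identity for the equation $u''''=u(t-u^2)$, which shows that all its
relevant solutions are nondegenerate local minima of the energy. Uniqueness
and transversality then follow from a single linear estimate.
\end{abstract}

\section{Introduction and Results}

This paper concerns the reversible system
\begin{equation}\label{sys}
\frac{d^4A}{dx^4}=A(1-A^2-gB^2),\qquad
\frac{d^2B}{dx^2}=\eps^2B(-1+gA^2+B^2),
\end{equation}
with $A,B$ real, $\eps>0$ small, and $g=1+\delta^2$, $\delta>0$. By a
\emph{heteroclinic} we mean a solution for which $(A,B)$ tends to
$M_-=(1,0)$ as $x\to-\infty$ and to $M_+=(0,1)$ as $x\to+\infty$. Buffoni,
Haragus and Iooss \cite{BHI} found one by minimizing an energy. Its
transversality, uniqueness and analytic dependence on the parameters form the
main theorem of Iooss \cite[Theorem 1]{Io}. Our aim is a simpler proof of
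that theorem. No result of \cite{BHI} or \cite{Io} is assumed.

\subsection{Origin of system (\ref{sys})}

The functions $A$ and $B$ are the amplitudes of two families of convection
rolls meeting at a right angle. The system was proposed by Manneville and
Pomeau \cite{MP}, and derived from the Navier-Stokes-Boussinesq equations in
\cite{BHI}. Transversality is needed to restore the terms neglected in this
derivation, which is done in \cite{Io2}.

\subsection{Sketch of the method and results}

Put $p=1-gB^2$ and $y_\pm=\max(\pm y,0)$. As $\eps\to0$ the orbit follows
the slow manifolds $A=\sqrt{p_+}$. They meet at $p=0$, where normal
hyperbolicity fails. Near this corner $A$ has size $\eps^{2/5}$ and, after
scaling, obeys the \emph{intermediate equation}
\begin{equation}\label{inner}
u''''=u(t-u^2),\qquad \sup_{t\in\R}\big|u(t)-\sqrt{t_+}\big|<\infty .
\end{equation}
We call a heteroclinic a \emph{$K$-connection} if
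\[
B\ge0\quad\text{and}\quad |A-\sqrt{p_+}|\le K\eps^{2/5}\quad\text{on }\R .
\]

\begin{theorem}\label{main}
Let $\Delta\subset(0,\infty)$ be a compact interval, for instance $[1/3,1]$.
There is $K_0$ such that, for each $K\ge K_0$, there is $\eps_0>0$ for which
the following holds when $0<\eps<\eps_0$ and $\delta\in\Delta$.

i) Up to translation, (\ref{sys}) has exactly one $K$-connection. It is a
$K_0$-connection, and $B>0$, $B'>0$ on $\R$.

ii) Along it, the 3-dimensional unstable manifold of $M_-$ and the
3-dimensional stable manifold of $M_+$ meet transversally in the
5-dimensional level set $\mathcal W_{\eps,\delta}$ of the first integral.

iii) Normalized by $B(0)=1/\sqrt g$, it is analytic in $(\eps,\delta)$.

iv) As $x\to-\infty$, $(A-1,A',A'',A''',B,B')=O(e^{\eps\delta x})$. As
$x\to+\infty$, $(A,A',A'',A''')=O(e^{-\sqrt{\delta/2}\,x})$ and
$(B-1,B')=O(e^{-\sqrt2\,\eps x})$.
\end{theorem}

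\begin{remark}
The uniqueness in \cite{Io} is that of the intersection of the pieces of
invariant manifolds built in Sections 3--5 of that paper. On these pieces
$B\ge0$ and $A-\sqrt{p_+}=O(\eps^{2/5})$. Since $K$ may be arbitrarily large,
i) contains that statement. Neither construction examines orbits which leave
these neighborhoods of the slow manifolds. The further weighted estimates
given in \cite{Io} after the main theorem are not treated here.
\end{remark}

In \cite{Io} the two manifolds are built in $B$-dependent coordinates, and
their tangent planes are carried across the corner. We avoid this
construction. The key point is that \emph{every} solution of (\ref{inner})
satisfies
\[
\int_\R(1+t-3u^2)_+\,dt\le\tfrac{11}{4}<2\sqrt2 .
\]
Since $2\sqrt2\,\|a\|_\infty^2\le\int(a''^2+a^2)$, the linearized operator
$d^4/dt^4+3u^2-t$ is then positive. It follows that (\ref{inner}) has at most
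one solution. It also follows that the $A$-component can be eliminated from
the linearization of (\ref{sys}) by completing a square, which leaves a
scalar second order problem.

Several ingredients are borrowed. The energy, its minimization and its
reduced form at $\eps=0$ are in \cite{BHI}. The scaling at the corner, and
the use of the first integral to control $B'$, are in \cite{Io}. The
differential equation in (\ref{inner}) goes back to \cite{MP}. According to
\cite{Io} it is studied variationally in the preprint \cite{Bu}, which we
have not seen. Its second order analogue defines the Hastings-McLeod
solution \cite{HM}, for which Gallo and Pelinovsky \cite{GP} use the
pointwise positivity of $3u^2-t$. For second order systems, a comparison of
energies followed by a blow-up at the corner appears in \cite{MK}, and a
proof of nondegeneracy by contradiction in a singular limit appears in
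\cite{AS}. We also use three classical devices: the Bogomolny (or
Modica-Mortola) square in Section \ref{sec:ex}, a gradient flow argument of
mountain pass type in Section \ref{sec:inner}, and Jacobi's factorization in
Section \ref{sec:lin}.

The paper is arranged as follows. Section \ref{sec:gen} collects general
facts and proves iv). Section \ref{sec:B} shows that $B$ increases, and
Section \ref{sec:ex} produces a $K_0$-connection. Equation (\ref{inner}) is
treated in Section \ref{sec:inner} and the linear estimate in Section
\ref{sec:lin}. Section \ref{sec:end} concludes the proof. The new points are
Lemma \ref{lem:inner}, its use in Lemma \ref{lem:lin}, and the resulting
removal of the restrictions on $\delta$.

\section{General properties of the system}\label{sec:gen}

Below, $c$ and $C$ are positive constants independent of $\eps$ and of
$\delta\in\Delta$. Integrals without limits are over $\R$.

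\subsection{Energy and invariant manifold $\mathcal W_{\eps,\delta}$}

From now on $A$ and $B$ are functions of $s=\eps x$, so that
\begin{equation}\label{slow}
\eps^4A''''=A(p-A^2),\qquad B''=B(B^2+gA^2-1).
\end{equation}
These are the Euler-Lagrange equations of
\[
E=\int\Big(\frac{\eps^4}2A''^2+\frac12B'^2+P\Big)ds,\qquad
P=\frac14(A^2+B^2-1)^2+\frac{\delta^2}2A^2B^2 .
\]
Along a heteroclinic the derivatives tend to $0$ at $\pm\infty$, by
(\ref{slow}) and interpolation. Hence the first integral vanishes:
\begin{equation}\label{first}
\eps^4\big(A'A'''-\tfrac12A''^2\big)-\tfrac12B'^2+P=0 .
\end{equation}
This defines $\mathcal W_{\eps,\delta}\subset\R^6$, a smooth hypersurface
away from the equilibria.

For $0\le B\le1$ we have $P=F(A,p)+\frac12f(B)^2$, where
\[
F(A,p)=\tfrac14(A^2-p_+)^2+\tfrac12p_-A^2,\qquad
f(B)=\begin{cases}
\delta B\big(1-\frac{g+1}2B^2\big)^{1/2},& gB^2\le1,\\[2pt]
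(1-B^2)/\sqrt2,& gB^2\ge1 .
\end{cases}
\]
The derivative $f'$ is Lipschitz, $f'(0)=\delta$, $f'(1)=-\sqrt2$, and
\begin{equation}\label{ff}
f(B)\ge cB(1-B),\qquad ff'(B)=B(B^2+gp_+-1).
\end{equation}
The singular orbit $(A_0,B_0)$ is defined by
\[
B_0'=f(B_0),\quad B_0(0)=1/\sqrt g,\qquad p_0=1-gB_0^2,\qquad
A_0=\sqrt{(p_0)_+}\,.
\]
Let $k=-p_0'(0)=\delta^2\sqrt{2/g}$, $\ell=(\eps^4/k)^{1/5}$ and
$\lambda=k\ell$. The scaling
\begin{equation}\label{scale}
s=-\ell t,\qquad A=\sqrt\lambda\,u(t),\qquad p=\lambda q(t)
\end{equation}
turns the first equation of (\ref{slow}) into $u''''=u(q-u^2)$. Note that
$\sqrt\lambda=(k\eps)^{2/5}$.

\subsection{Linear study at the end points}\label{sec:decay}

In the variable $x$, the eigenvalues at $M_-$ are $\pm\eps\delta$ and
$2^{-1/4}(\pm1\pm i)$. Those at $M_+$ are $\pm\sqrt2\,\eps$ and
$\sqrt{\delta/2}\,(\pm1\pm i)$. So the stable and unstable manifolds have
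dimension 3, and any heteroclinic converges exponentially at both ends.

Levinson's theorem \cite[Ch.~3, Theorem 8.1]{CL} says that if the matrix
$\mathsf M$ has simple eigenvalues $\mu$, with eigenvectors $v_\mu$, and
$\mathsf R$ is integrable on a half-line, then
$y'=(\mathsf M+\mathsf R(x))y$ has there a basis of solutions
$e^{\mu x}(v_\mu+o(1))$. The deviation of a heteroclinic from $M_\pm$ solves
such a system in $\R^6$. For small $\eps$ it is therefore
$O(e^{\eps\delta x})$ at $-\infty$ and $O(e^{-\sqrt2\,\eps x})$ at $+\infty$.
Near $+\infty$ we apply the theorem again to
$d^4A/dx^4=(p-A^2)A$, in which $p-A^2+\delta^2$ is integrable. This gives the
rate $\sqrt{\delta/2}$ for $A$ and its derivatives. Thus iv) holds for every
heteroclinic.

\subsection{Three elementary estimates}

The following lemmas are proved in the Appendix.

\begin{lemma}\label{lem:weight}
a) For smooth $w$ and $\chi>0$, put
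$G_\chi=\chi''^2/\chi+\frac12\chi''''$. Then
\begin{gather*}
\chi ww''''\ge-G_\chi w^2+\Theta',\\
\Theta=\chi(ww'''-w'w'')+\chi'(w'^2-ww'')-\chi''ww'+\tfrac12\chi'''w^2 .
\end{gather*}
b) If $w''''+Qw=h$ and $Q\ge Q_0>0$ on $I=[\alpha-1,\beta+1]$, then, with an
absolute constant $C$,
\[
\int_\alpha^\beta w^2\le\frac C{Q_0}\int_Iw^2+\frac1{Q_0^2}\int_Ih^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:pos}
If $v$ is continuous and $\int(1-v)_+\le14/5$, then for all $a\in H^2(\R)$
\[
\int(a''^2+va^2)\ge\frac1{100}\int(a''^2+a^2)+\int(v-1)_+a^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:sup}
If $\|q'\|_\infty+\int\big(u''^2+(u^2-q_+)^2\big)\le M$, then $u'$ and
$|u|-\sqrt{q_+}$ are bounded on $\R$ by a constant $C_M$ depending only on
$M$. If moreover $q$ is increasing and $u>0$ near $+\infty$, then
$|u-\sqrt{q_+}|\le3C_M$.
\end{lemma}

\section{Monotonicity of $B$}\label{sec:B}

\begin{lemma}\label{lem:B}
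There is $\eta_0>0$ such that, for $\eps,\eta\le\eta_0$, every heteroclinic
with $B\ge0$ and $|A^2-p_+|\le\eta$ satisfies
\[
0<B<1,\qquad B'>0,\qquad |B'-f(B)|\le\sqrt{g\eta}\,.
\]
\end{lemma}

\begin{proof}
A zero of $B$ would be double and would force $B\equiv0$, so $B>0$. Since
$B''>0$ where $B>1$, we have $z:=1-B\ge0$. By (\ref{slow}), $z''\le2z$. The
functions $e^{\mp\sqrt2s}(z'\pm\sqrt2z)$ are thus nonincreasing, and they
vanish at $\pm\infty$ respectively. Hence
\begin{equation}\label{harnack}
|z'|\le\sqrt2\,z,
\end{equation}
and in particular $z>0$.

Near $-\infty$ we have $B''>0$, hence $B'>0$. Let $(-\infty,s_1)$ be the
maximal interval on which $B'>0$. By (\ref{ff}),
$(B'^2-f(B)^2)'=2gBB'(A^2-p_+)$, so that
\[
|B'^2-f(B)^2|\le g\eta B^2\quad\text{on }(-\infty,s_1).
\]
It remains to show that $s_1=+\infty$.

Otherwise $B'(s_1)=0$, and (\ref{ff}) gives $z(s_1)\le C\sqrt\eta$. Fix
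$c_0>0$ such that $z\le c_0$ implies $p\le-c_0$. Let $n$ be the largest
integer with $z(s_1)e^{\sqrt2n}\le c_0$; then $n\ge2$ if $\eta_0$ is small.
By (\ref{harnack}), $p\le-c_0$ and $A^2\le\eta$ for $|s-s_1|\le n$. Applying
Lemma \ref{lem:weight} b) $n-1$ times, with $Q=(A^2-p)/\eps^4$ and $h=0$, we
get
\[
S:=\int_{s_1-1}^{s_1+1}A^2\le2n(C\eps^4)^{n-1}.
\]
Since $|\eps^4A''''|\le C|A|$, interpolation on $|s-s_1|\le\eps$ gives
$|\eps^jA^{(j)}(s_1)|^2\le CS/\eps$ for $j\le3$. Now (\ref{first}) at $s_1$
yields
\[
c\,e^{-2\sqrt2n}\le\tfrac14z(s_1)^2\le P\le CS/\eps .
\]
As $n\ge2$, this implies $1\le(C\eps^3)^{n-1}$, which is false for small
$\eps$.
\end{proof}

\section{Existence of a connection}\label{sec:ex}

\begin{lemma}\label{lem:ex}
There is $K_0$ such that a $K_0$-connection exists for all small $\eps$ and
all $\delta\in\Delta$.
\end{lemma}

\begin{proof}
We minimize $E$ over the pairs in $H^2_{loc}\times H^1_{loc}$ with
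$B(-\infty)=0$ and $B(+\infty)=1$. Replacing $B$ by $\min(|B|,1)$ does not
increase $E$. With $\Phi(b)=\int_0^bf$, a pair with $0\le B\le1$ has
\[
E=\Phi(1)+\mathcal R,\qquad
\mathcal R=\int\Big(\frac12(B'-f(B))^2+\frac{\eps^4}2A''^2+F(A,p)\Big)ds .
\]
Take first $B=B_0$ and $A=\zeta(-s/\ell)A_0$, where $\zeta$ is smooth, equal
to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then
$|A''|\le C|s|^{-3/2}$, and $A''=0$ for $s>-\ell$. Also $F\le C\ell^2$, and
$F=0$ outside $[-2\ell,0]$. Hence $\inf E\le\Phi(1)+C\ell^3$.

Choose a minimizing sequence with $0\le B\le1$ and $B(0)=1/\sqrt g$. It is
bounded in $H^2_{loc}\times H^1_{loc}$. By lower semicontinuity a weak limit
$(A,B)$ satisfies $E\le\inf E$ and $\mathcal R\le C\ell^3$. Since $B'$ and
$f(B)$ are in $L^2$, the function $\Phi(B)$, and hence $B$, has limits at
$\pm\infty$; the limits of $B$ are zeros of $f$. For $s_1<s_2$,
\[
2\Phi(B(s_1))-2\Phi(B(s_2))=-2\int_{s_1}^{s_2}B'f(B)
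\le\frac12\int(B'-f(B))^2\le C\ell^3 .
\]
For small $\eps$ this excludes $B(-\infty)=1$ and $B(+\infty)=0$. So $(A,B)$
is a minimizer, and solves (\ref{slow}).

From $B''\ge-1$ and $0\le B\le1$, Taylor's formula gives $|B'|\le\sqrt2$.
Together with $\mathcal R\le C\ell^3$, this shows that the functions $u,q$ of
(\ref{scale}) satisfy the first hypothesis of Lemma \ref{lem:sup}, with $M$
independent of $\eps$. Hence $A'$ is bounded and
$\big||A|-\sqrt{p_+}\big|\le C\eps^{2/5}$. The function $A^2-p_+\in L^2$ is
then uniformly continuous, so it tends to $0$ at $\pm\infty$. After changing
the sign of $A$ if necessary, $(A,B)$ is a heteroclinic. By Lemma
\ref{lem:B}, $q$ is increasing, and the second part of Lemma \ref{lem:sup}
gives $|A-\sqrt{p_+}|\le K_0\eps^{2/5}$.
\end{proof}

\begin{remark}
The last paragraph applies to every minimizer with $0\le B\le1$. So the
connection of Theorem \ref{main} is the minimizer found in \cite{BHI}, and
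that minimizer is unique up to translation.
\end{remark}

\section{The intermediate equation}\label{sec:inner}

This section contains the main step of the proof.

\begin{lemma}\label{lem:inner}
Every solution of (\ref{inner}) satisfies
\begin{equation}\label{key}
\int(1+t-3u^2)_+\,dt\le\frac{11}4 .
\end{equation}
Moreover (\ref{inner}) has at most one solution.
\end{lemma}

\subsection{Behavior at infinity}

Let $u$ solve (\ref{inner}), and put $w=u-\sqrt{t_+}$ and $\rho=u^2-t_+$. For
$t\ne0$ we have $w''''+Qw=h$, where
\[
Q=u^2+|t|,\ \ h=0\quad(t<0),\qquad
Q=u(u+\sqrt t),\ \ h=\tfrac{15}{16}t^{-7/2}\quad(t>0).
\]
For large $|t|$ we have $|t|\le Q\le3|t|$. By Lemma \ref{lem:weight} b), the
bounded sequence $I_n=\int_n^{n+1}w^2$ satisfies, for large $|n|$,
\[
I_n\le C|n|^{-1}(I_{n-1}+I_n+I_{n+1})+C|n|^{-9}.
\]
Nine iterations give $I_n=O(|n|^{-9})$. The equation and interpolation yield
\begin{equation}\label{tail}
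w^{(j)}=O(|t|^{-7/2})\quad(0\le j\le3),\qquad\rho=O(|t|^{-3}).
\end{equation}
So the function $u'u'''-\frac12u''^2+F(u,t)$ vanishes at $\pm\infty$. Its
derivative is $-\rho/2$, whence
\begin{equation}\label{mass}
\int\rho\,dt=0 .
\end{equation}

\subsection{Proof of (\ref{key})}

We use the weight
\[
\chi=\frac{r-t}2,\quad r=\sqrt{t^2+4},\qquad\text{for which}\quad
\frac1\chi-\chi=t,\quad\frac1\chi+\chi=r .
\]
We have $\chi''=2r^{-3}$ and $\chi''''=24r^{-5}-120r^{-7}$. Since
$1/\chi\le r$,
\[
G_\chi\le G:=16r^{-5}-60r^{-7}.
\]
For $r\ge2$ the function $r^2G$ is positive, and its maximum, reached at
$r=5/2$, is $256/625<1/2$. Hence $0<G\le\min(\frac18,\frac12\chi^2)$.

Integrate Lemma \ref{lem:weight} a), applied to $u$. By (\ref{tail}),
$\Theta$ vanishes at $\pm\infty$. Subtracting (\ref{mass}), we obtain
\begin{equation}\label{Pi}
\int\Pi\,dt\le0,\qquad\Pi=\chi u^2(u^2-t)-Gu^2-\rho .
\end{equation}
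For $t<0$ we have $\chi\ge1$ and $\rho=u^2$, so
\[
\Pi\ge u^4-(t+\tfrac98)u^2\ge-\tfrac14(t+\tfrac98)_+^2,\qquad
\int_{-\infty}^0\Pi\ge-\tfrac1{12}(\tfrac98)^3>-\tfrac18 .
\]
For $t>0$ we have $u^2=t+\rho$ and $1-t\chi=\chi^2$, so
\[
\Pi=\chi(\rho-m)^2-\chi m^2-tG,\qquad
m=\frac{\chi^2+G}{2\chi}\in\Big[\frac\chi2,\frac{3\chi}4\Big].
\]
Taking $\chi$, respectively $r$, as the variable of integration,
\[
\int_0^\infty\chi^3dt=\int_0^1(\chi+\chi^3)\,d\chi=\frac34,\qquad
\int_0^\infty tG\,dt=\int_2^\infty rG\,dr=\frac7{24}.
\]
Therefore (\ref{Pi}) gives
\begin{equation}\label{D}
\int_0^\infty\chi(\rho-m)^2dt\le\frac18+\frac{27}{64}+\frac7{24}
=\frac{161}{192}<\frac89 .
\end{equation}
For $t>0$, we use $3|\rho-m|\le\frac94\chi(\rho-m)^2+1/\chi$, then
$1/\chi=t+\chi$, and finally $\chi\ge1-t$:
\begin{align*}
1+t-3u^2&=1-2t-3m-3(\rho-m)\\
&\le1-t-\tfrac12\chi+\tfrac94\chi(\rho-m)^2
\le\tfrac12(1-t)+\tfrac94\chi(\rho-m)^2 .
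\end{align*}
For $t<0$ we simply have $1+t-3u^2\le1+t$. By (\ref{D}), the integral in
(\ref{key}) is at most $\frac14+2+\frac12=\frac{11}4$.

\subsection{Uniqueness}

Fix a smooth function $u_0$ equal to $\sqrt{t_+}$ for $|t|\ge1$. Let $X$ be
the Hilbert space with norm
\[
\|w\|^2=\int\big(w''^2+(3u_0^2-t+2)w^2\big).
\]
The weight is comparable to $1+|t|$, so $X$ embeds compactly in $L^2$ and in
$L^\infty$. For $u=u_0+w$ with $w\in X$, set
\begin{align*}
J(w)&=\int\big(\tfrac12u''^2+F(u,t)\big)\\
&=J(0)+\tfrac12\|w\|^2
+\int\big((u_0''''+u_0^3-tu_0)w-w^2+u_0w^3+\tfrac14w^4\big).
\end{align*}
This is a nonnegative continuous polynomial on $X$, and $\nabla J$ is the
identity plus a compact map. By (\ref{tail}), its critical points correspond
exactly to the solutions of (\ref{inner}).

The sublevel sets of $J$ are bounded. Indeed, Lemma \ref{lem:sup} with $q=t$
bounds $\|w\|_\infty$ on such a set, and then $F(u,t)\ge\frac14|t|w^2$
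outside a fixed interval.

At a critical point the Hessian is $\int(a''^2+va^2)$, with $v=3u^2-t$, and
$v\ge|t|$ for large $|t|$. By (\ref{key}) and Lemma \ref{lem:pos} it is
coercive on $X$. So every critical point is asymptotically stable for the
flow $\dot w=-\nabla J(w)$.

Each forward trajectory of this flow is bounded, hence global, and
$\nabla J\to0$ along some sequence of times. By compactness the trajectory
accumulates at a critical point, and so converges to it. The basins of the
critical points are thus disjoint nonempty open sets covering the connected
space $X$. There is only one of them, and Lemma \ref{lem:inner} is proved.
\qed

\section{Study of the linearized operator}\label{sec:lin}

Let $(A_1,B_1)$ and $(A_2,B_2)$ be $K$-connections with $B_i(0)=1/\sqrt g$.
Their difference $(a,b)$ belongs to $H^4\times H^2$ and solves
\begin{equation}\label{lin}
\eps^4a''''+Va+Nb=0,\qquad-b''+Yb+Na=0,
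\end{equation}
where
\begin{gather*}
V=A_1^2+A_1A_2+A_2^2-\tfrac12(p_1+p_2),\qquad
N=\tfrac g2(A_1+A_2)(B_1+B_2),\\
Y=B_1^2+B_1B_2+B_2^2+\tfrac g2(A_1^2+A_2^2)-1 .
\end{gather*}
When the two connections coincide, (\ref{lin}) is the linearization of
(\ref{slow}). The next lemma therefore serves for both uniqueness and
transversality.

\begin{lemma}\label{lem:lin}
Fix $K$. For $\eps$ small enough, any $\delta\in\Delta$ and any two such
connections, the only solution of (\ref{lin}) in $H^4\times H^2$ with
$b(0)=0$ is zero.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples along a sequence $\eps\to0$. We may
assume that $\delta$ converges, and we let $f,A_0,B_0,p_0$ refer to its
limit. By Lemma \ref{lem:B} and Gronwall's inequality, $B_i\to B_0$ in
$C^1_{loc}$. These functions increase from $0$ to $1$, so $B_i\to B_0$, and
hence $A_i\to A_0$, uniformly on $\R$.

\emph{Step 1: the corner.} In the variables (\ref{scale}), $q_i$ is
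increasing, $q_i(t)\to t$ locally uniformly, and
$|u_i-\sqrt{(q_i)_+}|\le C$. The equation $u_i''''=u_i(q_i-u_i^2)$ bounds
$u_i$ in $C^4_{loc}$. Along a subsequence, $u_1$ and $u_2$ converge locally
uniformly to solutions of (\ref{inner}). By Lemma \ref{lem:inner} they have
the same limit $u$. So, locally uniformly,
\[
v:=V/\lambda=u_1^2+u_1u_2+u_2^2-\tfrac12(q_1+q_2)\longrightarrow3u^2-t .
\]
Fix $T$ large. For small $\eps$ we have $q_i\le-1$ on $t\le-T$, while
$u_i>0$ and $u_i^2\ge\frac34q_i\ge2$ on $t\ge T$. In both cases
\begin{equation}\label{out}
v\ge\max\big(1,\tfrac13(u_1^2+u_2^2)\big),\qquad|t|\ge T .
\end{equation}
By (\ref{key}) it follows that $\int(1-v)_+dt\le14/5$ for small $\eps$. In
the variable $s$, Lemma \ref{lem:pos} then gives
\begin{equation}\label{Vt}
\int(\eps^4a''^2+Va^2)\ge\int\widetilde Va^2,\qquad
\widetilde V=\frac\lambda{100}+(V-\lambda)_+\ge\frac{\max(\lambda,V)}{100}.
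\end{equation}
Moreover $N^2\le C(A_1^2+A_2^2)\le C\widetilde V$ on $\R$, by (\ref{out}) and
the boundedness of the $u_i$ on $[-T,T]$.

\emph{Step 2: elimination of $a$.} Multiply (\ref{lin}) by $(a,b)$ and
integrate. Using (\ref{Vt}) and completing the square,
\begin{equation}\label{schur}
0\ge\int\widetilde V\Big(a+\frac N{\widetilde V}b\Big)^2+\int(b'^2+Zb^2),
\qquad Z=Y-\frac{N^2}{\widetilde V}.
\end{equation}
The functions $Z$ are uniformly bounded. Also
$\widetilde V\to3A_0^2-p_0\ge|p_0|$ uniformly. Hence, uniformly outside any
neighborhood of $s=0$,
\[
Z\to Z_0=3B_0^2+gA_0^2-1-2g^2B_0^2\,\mathbf 1_{s<0}=(ff')'(B_0).
\]
Consequently $\int|Z-Z_0|b^2=o(1)\|b\|_{H^1}^2$.

\emph{Step 3: the scalar problem.} The Lipschitz function $\omega=f'(B_0)$
satisfies $\omega'+\omega^2=Z_0$, so
\[
\int(b'^2+Z_0b^2)=\int\varphi^2,\qquad\varphi=b'-\omega b .
\]
Since $b(0)=0$, we have
$b(s)=\int_0^s\exp\big(\int_\sigma^s\omega\big)\varphi(\sigma)\,d\sigma$.
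Because $\omega(-\infty)>0>\omega(+\infty)$, the kernel is at most
$Ce^{-c|s-\sigma|}$ for $\sigma$ between $0$ and $s$. Thus
$\|b\|_{H^1}\le C\|\varphi\|_{L^2}$. For small $\eps$ the last integral in
(\ref{schur}) is therefore at least $c\|b\|_{H^1}^2$. This gives $b=0$ and
then $a=0$, a contradiction.
\end{proof}

\section{Intersection of the two manifolds}\label{sec:end}

We now prove Theorem \ref{main}. Take $K_0$ from Lemma \ref{lem:ex} and let
$K\ge K_0$. Choose $\eps_0$ so small that the preceding results apply to all
$(K+1)$-connections. Part iv) was proved in Section \ref{sec:decay}.

\subsection{Uniqueness and transversality}

Lemma \ref{lem:ex} gives a $K_0$-connection $U_*=(A_*,B_*)$, which we
normalize by $B_*(0)=1/\sqrt g$. Lemma \ref{lem:B} gives $B_*>0$ and
$B_*'>0$. By Lemma \ref{lem:lin}, any normalized $(K+1)$-connection equals
$U_*$. This proves i).

Let $L:H^4\times H^2\to L^2\times L^2$ be the operator in (\ref{lin}) when
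both connections equal $U_*$. Its kernel contains $U_*'$. Since $B_*'(0)>0$,
we can subtract a multiple of $U_*'$ from any element of the kernel to get
$b(0)=0$. Lemma \ref{lem:lin} then shows that
\begin{equation}\label{ker}
\ker L=\R\,U_*' .
\end{equation}
A vector tangent to both invariant manifolds generates a solution of the
linearized system which decays exponentially at both ends. By (\ref{ker}),
the two 3-dimensional tangent spaces meet in a line. Their sum has dimension
5, so it is the tangent space of $\mathcal W_{\eps,\delta}$. This proves ii).

\subsection{Analyticity}

Fix parameters $(\eps_*,\delta_*)$, with connection $U_*$. The operator $L$
is self-adjoint. It is Fredholm, because the Hessian of $P$ is positive
definite at $M_\pm$. By (\ref{ker}) its range is the orthogonal complement of
$U_*'$. For $U=(A,B)\in U_*+H^4\times H^2$ and $\mu\in\R$, consider the
equations
\[
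\big(\eps^4A''''+\partial_AP,\ -B''+\partial_BP\big)+\mu U_*'=0,\qquad
B(0)-1/\sqrt g=0 .
\]
They are analytic in $(U,\mu,\eps,\delta)$, with values in
$L^2\times L^2\times\R$. Since $B_*'(0)\ne0$, their derivative in $(U,\mu)$
at $(U_*,0,\eps_*,\delta_*)$ is an isomorphism. The analytic implicit
function theorem gives a solution $(U,\mu)$, analytic in $(\eps,\delta)$ near
$(\eps_*,\delta_*)$.

Take the scalar product of the first equation with $U'$ and integrate. The
first term is the derivative of the left side of (\ref{first}), so
$\mu\int U_*'\cdot U'=0$, and $\mu=0$. Thus $U$ is a heteroclinic, uniformly
close to $U_*$. A negative minimum of $B$ could only lie far to the left,
where $B^2+gA^2-1>0$, and there (\ref{slow}) forbids it. Hence $B\ge0$, and
$U$ is a $(K+1)$-connection for $(\eps,\delta)$ close to
$(\eps_*,\delta_*)$. It is therefore the connection of part i). Its Cauchy
data at $0$ are analytic in $(\eps,\delta)$, so the corresponding solution of
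(\ref{sys}) is analytic in $(x,\eps,\delta)$. This proves iii) and completes
the proof of Theorem \ref{main}. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:weight}}

Differentiating $\Theta$, we find
\[
\chi ww''''-\Theta'=\chi w''^2+2\chi''ww''-\tfrac12\chi''''w^2
=\chi\Big(w''+\frac{\chi''}\chi w\Big)^2-G_\chi w^2,
\]
which gives a). For b), take $\chi=\zeta^4$, where $0\le\zeta\le1$ is a
smooth cutoff equal to $1$ on $[\alpha,\beta]$, positive inside $I$ and zero
outside. It can be chosen so that $|G_\chi|$ is bounded by an absolute
constant. Integrating a) over $I$,
\[
Q_0\int_I\chi w^2\le C\int_Iw^2+\int_I\chi hw
\le C\int_Iw^2+\frac{Q_0}2\int_I\chi w^2+\frac1{2Q_0}\int_Ih^2,
\]
and b) follows. \qed

\subsection{Proof of Lemma \ref{lem:pos}}

By Fourier inversion and the Cauchy-Schwarz inequality,
\[
\|a\|_\infty^2\le\frac1{2\pi}\int\frac{d\xi}{1+\xi^4}\int(a''^2+a^2)
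=\frac1{2\sqrt2}\int(a''^2+a^2).
\]
Write $v=1+(v-1)_+-(1-v)_+$ and note that
$\frac{14}5\cdot\frac1{2\sqrt2}<\frac{99}{100}$. \qed

\subsection{Proof of Lemma \ref{lem:sup}}

Let $d=|u|-\sqrt{q_+}$. Then $d^4\le(u^2-q_+)^2$, so $\int d^4\le M$. On an
interval $I$ of length $1$, both $u'$ and $\sqrt{q_+}$ oscillate by at most
$\sqrt M$. Let $\nu=\min_I|u'|$. If $\nu>0$, then $u$ is monotone on $I$ and
keeps its sign on one half of $I$. When $t$ and $t+\frac14$ lie in that half,
\[
|d(t+\tfrac14)-d(t)|\ge\nu/4-\sqrt M .
\]
So the $L^4$ bound on $d$ bounds $\nu$, and hence $u'$. It follows that $d$
has bounded oscillation on unit intervals, and the $L^4$ bound gives
$|d|\le C_M$.

Under the additional hypotheses, the set $\{q>C_M^2\}$ is empty or a right
half-line. On it $u$ does not vanish, so $u>0$ and $u-\sqrt{q_+}=d$. Outside
it, $|u|+\sqrt{q_+}\le3C_M$. \qed

\end{document}
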